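\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{corollaryB*}{Corollary B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\PGL{\mathrm{PGL}}
\def\Cl{\mathrm{Cl}}
\def\rk{\mathrm{rk}\,}
\def\conv{\mathrm{conv}}

\title{On $G$-birational rigidity and primitive collineation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work over $\CC$.}

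\begin{document}

\begin{abstract}
Cheltsov, Mangolte and Shramov proved that if $n\geqslant 3$ and $\PP^n$ is $G$-birationally rigid for a finite subgroup $G\subset\mathrm{Aut}(\PP^n)$, then $G$ is primitive. In particular, such subgroups form finitely many conjugacy classes. We give a short proof that does not use the Minimal Model Program. For every non-primitive group, we write down a second $G$-Mori fiber space explicitly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

\subsection{Birational rigidity}
Birational rigidity, which goes back to Iskovskikh and Manin, expresses the uniqueness of a Mori fiber space in its birational class. Its equivariant form is a basic tool for telling apart finite subgroups of Cremona groups.

\begin{definition}[{see \cite[Definition~1.1]{CMS}}]
Let $X$ be a Fano variety with terminal singularities, and let $G\subset\mathrm{Aut}(X)$ be a finite subgroup. If $\rk\Cl(X)^G=1$, then $X$ is called a $G$-Mori fiber space over a point. It is \emph{$G$-birationally rigid} if, in addition, every $G$-Mori fiber space $G$-birational to $X$ is $G$-equivariantly isomorphic to $X$.
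\end{definition}

For $X=\PP^n$, this property is tied to a classical notion of group theory.

\begin{definition}
A \emph{system of blocks} for a subgroup $G\subset\PGL_{n+1}(\CC)$ is a decomposition
$$
\CC^{n+1}=V_1\oplus\ldots\oplus V_r
$$
into $r\geqslant 2$ non-zero subspaces that are permuted by $G$, not necessarily transitively. The group $G$ is \emph{primitive} if it has no system of blocks.
\end{definition}

The finite groups $G$ for which $\PP^n$ is $G$-birationally rigid were found by Sakovics \cite{Sakovics} for $n=2$, and by Cheltsov and Shramov \cite{CS} for $n=3$. The first list contains infinitely many non-primitive groups, while the second contains none. Cheltsov, Mangolte and Shramov showed that the plane is the exception.

\begin{theoremA*}[{\cite[Theorem~A]{CMS}}]
Let $n\geqslant 3$, and let $G\subset\PGL_{n+1}(\CC)$ be a finite subgroup that is not primitive. Then $\PP^n$ is not $G$-birationally rigid.
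\end{theoremA*}

By a classical consequence of Jordan's theorem \cite[\S\S61,73,74]{Blichfeldt}, the finite primitive subgroups of $\PGL_{n+1}(\CC)$ form finitely many conjugacy classes. This gives

\begin{corollaryB*}[{\cite[Corollary~B]{CMS}}]
For each $n\geqslant 3$, the finite subgroups $G\subset\PGL_{n+1}(\CC)$ for which $\PP^n$ is $G$-birationally rigid form finitely many conjugacy classes.
\end{corollaryB*}

The purpose of this note is to give a short proof of Theorem~A. To our knowledge, the only earlier proof for $n\geqslant 4$ is the one in \cite[\S\S2--4 and Appendix~A]{CMS}. Its hard case is that of a monomial group. There the authors run several equivariant Minimal Model Programs, starting from the permutohedral variety. They then classify the permutation groups for which the output might be $\PP^n$ again. These are cyclic or dihedral, and each family is handled by its own quotient construction, the Reid--Tai criterion, and a conjugation in $\mathrm{GL}_n(\ZZ)$.

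We replace these steps by one rule. Let $v_1,\ldots,v_{n+1}$ be the primitive generators of the rays of the fan of $\PP^n$.
\begin{quote}
\emph{If $G$ is transitive on unordered pairs of coordinates, take the convex hull of the orbit of $v_1+v_2$. Otherwise, take the convex hull of the orbit of $v_1-v_2$.}
\end{quote}
Unless the coordinates can be grouped into larger blocks, this polytope defines a terminal toric Fano variety different from $\PP^n$. Its invariant class group has rank one because the vertices form one orbit, so there is no Minimal Model Program to run. It lives in the same lattice as the fan of $\PP^n$, so the birational map is the identity on the torus. No classification of permutation groups is needed, and the case $n=3$, which \cite{CMS} quotes from earlier papers, is included.

Several ingredients are known. The fibration in Lemma~\ref{lemma:blocks} is a regular model of the map in \cite[Lemma~2.3]{CMS}, where it is credited to Koll\'ar. The use of invariant polytopes to build equivariant models is standard, see \cite[\S3]{CDK}, and the role of vertex-transitive polytopes appears in \cite[\S5]{CFST}. The polytope of the sums $v_i+v_j$ and the determination of its lattice points are taken from \cite[Appendix~B]{CMS}. Convex hulls of differences $v_i-v_j$ are the directed edge polytopes of \cite{Higashitani}, where they are studied in the root lattice. The connectedness of graphs invariant under a primitive permutation group is an observation of Higman \cite{Higman}. The new point is that the orbit of $v_1-v_2$ gives a terminal polytope in the \emph{larger} lattice generated by all the $v_i$, for every primitive permutation group that is not transitive on unordered pairs. The proof of Theorem~A below relies only on textbook toric geometry.

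\medskip
\noindent
\textbf{Plan of the paper.}
Section~\ref{section:preliminaries} deals with groups that have a block of dimension at least two. In Section~\ref{section:toric}, we attach a toric Fano variety to a suitable lattice orbit, and derive Theorem~A from the existence of such an orbit (Proposition~\ref{proposition:orbit}). This proposition is proved in Section~\ref{section:technical}.

\medskip
\noindent
\textbf{Notation.}
We set $m=n+1$ and assume that $m\geqslant 4$. The standard basis of $\RR^m$ is $e_1,\ldots,e_m$, and $\mathfrak{S}_m$ is the symmetric group. A subgroup $H\subset\mathfrak{S}_m$ is a \emph{primitive permutation group} if the only partitions of $\{1,\ldots,m\}$ whose parts it permutes are those with $1$ or $m$ parts. Such a group is transitive, since otherwise an orbit and its complement would form a partition with two parts.

\section{Preliminaries}
\label{section:preliminaries}

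We begin with the case in which the second Mori fiber space is a projective bundle.

\begin{lemma}[{cf. \cite[Lemmas~2.2 and~2.3]{CMS}}]
\label{lemma:blocks}
Suppose that $G\subset\PGL_m(\CC)$ has a system of blocks $V_1,\ldots,V_r$ with $r<m$. Then $\PP^n$ is $G$-birational to a $G$-Mori fiber space that has a positive-dimensional base and is not isomorphic to $\PP^n$.
\end{lemma}

\begin{proof}
View points of projective spaces as lines. Set $Z=\PP(V_1)\times\ldots\times\PP(V_r)$ and
$$
Y=\big\{(\ell,\ell_1,\ldots,\ell_r)\in\PP^n\times Z\ \big|\ \ell\subset\ell_1\oplus\ldots\oplus\ell_r\big\}.
$$
The group $G$ acts on $Z$, permuting the factors as it permutes the blocks, and it preserves $Y$. The projections give a $G$-equivariant diagram
$$
\xymatrix{
& Y\ar[ld]_{\pi}\ar[rd]^{\phi} & \\
\PP^n && Z}
$$
The morphism $\pi$ is birational, because a general line $\ell$ determines each $\ell_i$ as its projection to $V_i$. The morphism $\phi$ is a $\PP^{r-1}$-bundle with $r\geqslant 2$ over a smooth base of dimension $m-r>0$. Hence it is a $G$-Mori fiber space, and $\rk\mathrm{Pic}(Y)\geqslant 2$.
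\end{proof}

\section{Toric models of projective spaces}
\label{section:toric}

Let $\TT\subset\PGL_m(\CC)$ be the diagonal torus, identified with the open subset of $\PP^n$ where no coordinate vanishes. Its lattice of one-parameter subgroups is
$$
N=\ZZ^m/\ZZ(1,\ldots,1).
$$
Write $[x]$ for the image in $N_\RR=N\otimes\RR$ of a vector $x\in\RR^m$, and set $v_i=[e_i]$. Then
\begin{equation}
\label{eq:lattice}
[x]\in N\iff x_i-x_j\in\ZZ\ \text{ for all $i$ and $j$}.
\end{equation}
The monomial transformations of $\PP^n$ form the group $\TT\rtimes\mathfrak{S}_m$. The first factor acts on $\TT\subset\PP^n$ by translations. The second acts by the group automorphisms that correspond to permutations of $v_1,\ldots,v_m$.

Let $P\subset N_\RR$ be a lattice polytope with the origin in its interior, and let $\Omega$ be its set of vertices. Suppose that $P\cap N=\Omega\cup\{0\}$; in particular, the vertices are primitive vectors. Let $X$ be the toric variety whose fan consists of the cones over the proper faces of $P$. We need three standard facts, see \cite[\S\S3.1, 4.1, 6.1 and Proposition~11.4.12]{CLS}.
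\begin{enumerate}
\item[(T1)] The variety $X$ is projective, $-K_X$ is an ample $\QQ$-Cartier divisor, and $X$ has terminal singularities.
\item[(T2)] The $\TT$-invariant prime divisors of $X$ are indexed by $\Omega$. They generate $\Cl(X)$, and one has $\rk\Cl(X)=|\Omega|-n$.
\item[(T3)] If $X$ is smooth, then $\Omega$ contains a basis of $N$.
\end{enumerate}

\begin{definition}
An orbit $\Omega\subset N$ of a subgroup of $\mathfrak{S}_m$ is \emph{terminal} if it spans $N_\RR$ and
$$
\conv(\Omega)\cap N\subset\Omega\cup\{0\}.
$$
\end{definition}

\begin{lemma}
\label{lemma:model}
Let $G\subset\TT\rtimes\mathfrak{S}_m$ be a subgroup whose image $H\subset\mathfrak{S}_m$ is transitive, and let $\Omega$ be a terminal $H$-orbit. Then $\conv(\Omega)$ defines a toric Fano variety $X$ that is a $G$-Mori fiber space over a point and is $G$-birational to $\PP^n$. If $X\simeq\PP^n$, then $|\Omega|=m$ and $\Omega$ generates $N$.
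\end{lemma}

\begin{proof}
Set $P=\conv(\Omega)$. Some point of $\Omega$ is a vertex of $P$, and hence all of them are. Since $H$ is transitive, it fixes no non-zero vector of $N_\RR$. Thus the barycenter of $\Omega$ is the origin. As $\Omega$ spans $N_\RR$, the origin is an interior point of $P$. By (T1), the polytope $P$ defines a Fano variety $X$ with terminal singularities.

The fan of $X$ is $H$-invariant, so the action of $\TT\rtimes H$ on $\TT$ extends to $X$. Since $G\subset\TT\rtimes H$, the identity map of $\TT$ is a $G$-equivariant birational map $\PP^n\dashrightarrow X$.

By (T2), the $G$-module $\Cl(X)\otimes\QQ$ is a quotient of the permutation module $\QQ^\Omega$, on which $G$ acts through the finite group $H$. The invariants of $\QQ^\Omega$ are one-dimensional, because $\Omega$ is one orbit. So $\rk\Cl(X)^G\leqslant 1$, and the class $-K_X$ shows that equality holds. The last assertion follows from (T2) and (T3).
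\end{proof}

The orbits that we need are supplied by the following result, proved in Section~\ref{section:technical}.

\begin{proposition}
\label{proposition:orbit}
Let $H\subset\mathfrak{S}_m$ be a primitive permutation group, where $m\geqslant 4$.
\begin{itemize}
\item[$\mathrm{(i)}$] If $H$ is transitive on unordered pairs of distinct indices, then the $H$-orbit of $v_1+v_2$ is terminal and has more than $m$ elements.
\item[$\mathrm{(ii)}$] Otherwise, the $H$-orbit of $v_1-v_2$ is terminal and does not generate $N$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem A]
The group $G$ has a system of blocks. By Lemma~\ref{lemma:blocks}, we may assume that every such system consists of $m$ lines. Taking the lines of one system as coordinate axes, we get $G\subset\TT\rtimes\mathfrak{S}_m$. The image $H$ of $G$ in $\mathfrak{S}_m$ is a primitive permutation group. Indeed, given an $H$-invariant partition with $1<r<m$ parts, the sums of the axes in each part would form a system of $r$ blocks.

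By Proposition~\ref{proposition:orbit} and Lemma~\ref{lemma:model}, the space $\PP^n$ is $G$-birational to a $G$-Mori fiber space $X\not\simeq\PP^n$. So it is not $G$-birationally rigid.
\end{proof}

\begin{remark}
The finiteness of $G$ was never used. Thus the argument also covers the groups $\TT\rtimes H$ for all $H\subset\mathfrak{S}_m$, which gives \cite[Theorems~3.5 and~3.6]{CMS}.
\end{remark}

\section{Proof of the technical result}
\label{section:technical}

We now prove Proposition~\ref{proposition:orbit}. In each part, $\Omega$ denotes the orbit in question.

\begin{proof}[Proof of Proposition~\ref{proposition:orbit}$\mathrm{(i)}$]
The orbit $\Omega$ consists of the $\binom{m}{2}>m$ distinct vectors $v_i+v_j$ with $i<j$. Their differences include all the vectors $v_i-v_j$, so they span $N_\RR$.

For the lattice points, we argue as in \cite[Appendix~B]{CMS}. A point of $\conv(\Omega)\cap N$ has the form $[x]$, where $x\in[0,1]^m$ and $\sum x_i=2$. If all coordinates of $x$ are equal, then $[x]=0$. If not, then \eqref{eq:lattice} forces each coordinate to be $0$ or $1$. Exactly two of them equal $1$, so $[x]\in\Omega$.
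\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:orbit}$\mathrm{(ii)}$]
The sum of the coordinates defines a surjection $N\to\ZZ/m\ZZ$ that vanishes on $\Omega$. Hence $\Omega$ does not generate $N$.

Let $\Gamma$ be the graph on $\{1,\ldots,m\}$ whose edges are the images of $\{1,2\}$ under $H$. By assumption, both $\Gamma$ and its complement have an edge. Both graphs are connected, since their connected components form $H$-invariant partitions. Both are regular, since $H$ is transitive. A connected regular graph with more than two vertices has degree at least $2$. Therefore, \emph{every vertex of $\Gamma$ is adjacent to at least two vertices, and is non-adjacent to at least two others}. In particular, $m\geqslant 5$.

For every edge $\{i,j\}$ of $\Gamma$, one of the vectors $\pm(v_i-v_j)$ lies in $\Omega$. Since $\Gamma$ is connected, $\Omega$ spans $N_\RR$.

Take a point of $\conv(\Omega)\cap N$, and write it as $[x]$, where $x$ is a convex combination of the vectors
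\begin{equation}
\label{eq:roots}
e_{h(1)}-e_{h(2)},\qquad h\in H.
\end{equation}
The coordinates of $x$ lie in $[-1,1]$ and add up to $0$, and the positive ones add up to at most $1$. By~\eqref{eq:lattice}, they are all congruent modulo $\ZZ$.

Suppose that they are integers. Then either $x=0$, or $x=e_i-e_j$ for some $i\neq j$. In the latter case $x_i-x_j=2$, whereas this difference of coordinates is at most $1$ for every vector \eqref{eq:roots} other than $e_i-e_j$. So $x$ is one of the vectors \eqref{eq:roots}, that is, $[x]\in\Omega$.

Suppose that they are not integers. Then, for some $0<t<1$, there are $k$ coordinates equal to $t$ and $m-k$ coordinates equal to $t-1$. Since the sum is zero, we have $t=1-\frac{k}{m}$ and $0<k<m$. Adding up the positive coordinates, we get
$$
k(m-k)\leqslant m.
$$
If $2\leqslant k\leqslant m-2$, then $k(m-k)\geqslant 2(m-2)>m$, because $m\geqslant 5$. Hence $k=1$ or $k=m-1$, which means that
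$$
x=\pm\Big(e_a-\frac{1}{m}(1,\ldots,1)\Big)
$$
for some index $a$. Choose distinct vertices $b,c\neq a$ that are not adjacent to $a$ in $\Gamma$, and consider the linear function
$$
f(y)=y_a-y_b-y_c.
$$
We have $|f(e_i-e_j)|\leqslant 1$ unless $\{i,j\}$ is $\{a,b\}$ or $\{a,c\}$, and these two pairs are not edges of $\Gamma$. So $|f|\leqslant 1$ on all the vectors \eqref{eq:roots}, and thus $|f(x)|\leqslant 1$. But $|f(x)|=1+\frac{1}{m}$, which is a contradiction.
\end{proof}

This completes the proof of Theorem~A. We end with two comments that are not used in it.

\begin{remark}
Neither of the two vectors works for all groups. If $H=\mathfrak{S}_m$, the orbit of $v_1-v_2$ is not terminal, since its convex hull contains $v_1=\frac{1}{m}\sum_{j}(v_1-v_j)$. If $H$ is cyclic of prime order $m$, the orbit of $v_1+v_2$ gives $\PP^n$ again. For $m=3$, every transitive group is transitive on unordered pairs, and $v_1+v_2=-v_3$. So in the plane the construction only produces the standard Cremona involution, in agreement with the failure of Theorem~A for $n=2$.
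\end{remark}

\begin{example}
Let $m\geqslant 5$ be prime, and let $H$ be generated by the cycle $(1\ 2\ \ldots\ m)$. Identify $N$ with $\ZZ[\zeta]$ by $v_i\mapsto\zeta^i$, where $\zeta$ is a primitive $m$-th root of unity. The orbit of $v_1-v_2$ consists of the vectors $(1-\zeta)v_i$. Hence $X$ is isomorphic to the variety given by the fan of $\PP^n$ in the lattice $(1-\zeta)^{-1}N$, which is the quotient $V$ of \cite[\S4]{CMS}. For the dihedral group of order $2m$, the orbit consists of the vectors $\pm(1-\zeta)v_i$, and we get the variety $U$ of \cite[\S4]{CMS}. Thus the two exceptional models of that paper are special cases of Proposition~\ref{proposition:orbit}(ii).
\end{example}

\end{document}
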